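\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\renewcommand{\Im}{\operatorname{Im}}

\title[Large deviations of sparse Wigner matrices]{Large deviations of the empirical spectral measure of sparse Wigner matrices with diverging mean degree}
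\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the adjacency matrix of an Erd\H{o}s--R\'enyi graph $G(n,p)$ with i.i.d.\ sub-Gaussian edge weights, divided by $\sqrt{np}$. For bounded weights and $\log n\ll np\ll n$, Augeri proved a large deviation principle at speed $n^2p$ for the empirical spectral measure of $X$. We show that it holds, with the same rate function, in the whole range $1\ll np\ll n$ and for all weights with tails lighter than Gaussian. This condition on the weights is optimal. For weights with Gaussian tails we prove large deviation principles when $np\gg\log n$ and when $1\ll np\ll\log n$. The two rate functions are different, and each combines a change of variance profile with a network of large entries. For such weights and $np\asymp\log n$, we obtain upper and lower bounds which match along subsequences.
\end{abstract}

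\maketitle

\section{Introduction and main results}

\subsection{Setup and main results}
Put independent weights on the edges of an Erd\H{o}s--R\'enyi graph $G(n,p)$, and let $X$ be the weighted adjacency matrix divided by $\sqrt{np}$. When $np\to\infty$ and $p\to0$, the empirical spectral measure $\mu_X=\frac1n\sum_i\delta_{\lambda_i(X)}$ converges to the semicircle law $\mu_{\rm sc}$. How unlikely is it to be close to another measure?

Augeri \cite{Aug} answered this question for bounded centered weights when $\log n\ll np\ll n$. She proved a large deviation principle (LDP) in which every deviation is caused by a change of the variance profile. In \cite[Section 1.1]{Aug} she made two predictions. The first is that her rate function is not valid for $1\ll np\lesssim\log n$. The second is that, for unbounded sub-Gaussian weights, $O(n)$ entries of order one provide a further mechanism of deviation, acting together with the first. We disprove the first prediction and confirm the second. There is a transition at $np\asymp\log n$, but only when the second mechanism is present.

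\begin{Def}[Sparse Wigner matrix with sub-Gaussian entries]
Let $A$ be a real random variable, not necessarily centered, such that $\EE A^2=1$ and
\[
\alpha_\pm:=\liminf_{t\to\infty}-t^{-2}\log\PP(\pm A>t)\in(0,\infty].
\]
We say that $A$ has \emph{regular tails} if both lower limits are limits. Let $(A_{ij})_{i<j}$ be copies of $A$ and $(\xi_{ij})_{i<j}$ be Bernoulli variables of parameter $p=p_n$, all independent. Then $X$ is the $n\times n$ symmetric matrix with zero diagonal and $X_{ij}=\xi_{ij}A_{ij}/\sqrt{np}$ for $i<j$.
\end{Def}

Throughout the paper we assume that $np\to\infty$ and $p\to0$. The space $\mathcal P(\RR)$ of probability measures carries the weak topology, and $m_\mu(z)=\int(x-z)^{-1}d\mu(x)$ for $z$ in the upper half-plane $\HH$. Set
\[
L(\theta)=\EE e^{\theta A^2}-1,\qquad h_L(u)=\sup_{\theta\in\RR}\{\theta u-L(\theta)\},\quad u\ge0 .
\]
Since $L(\theta)\ge e^\theta-1$, the convex function $h_L$ is finite and continuous on $[0,\infty)$. It is nonnegative, it vanishes only at $1$, and $h_L(0)\le1$.

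We recall the rate function of \cite{Aug}. Let $\mathcal W$ be the set of symmetric integrable kernels $W:[0,1]^2\to[0,\infty)$. If the degree $x\mapsto\int W(x,y)dy$ is bounded, the Quadratic Vector Equation (QVE)
\[
-\frac1{m(z,x)}=z+\int_0^1W(x,y)m(z,y)\,dy
\]
has a unique bounded solution with values in $\HH$, and $\int_0^1m(z,x)dx$ is the Stieltjes transform of a symmetric probability measure $\upsilon_W$ \cite[Theorem 2.1]{AEK1}. For general $W\in\mathcal W$, one defines $\upsilon_W$ as a weak limit, by removing the points of degree larger than $C$ and letting $C\to\infty$ \cite{Aug}. Put
\[
I_L(\mu)=\inf\Big\{\frac12\int_{[0,1]^2}h_L(W(x,y))\,dx\,dy:\ W\in\mathcal W,\ \upsilon_W=\mu\Big\}.
\]

\begin{The}\label{light}
Assume that $L(\theta)<\infty$ for all $\theta$, that is, $\alpha_+=\alpha_-=\infty$. Whenever $1\ll np\ll n$, the measure $\mu_X$ satisfies the LDP with speed $n^2p$ and good rate function $I_L$. The infimum defining $I_L(\mu)$ is attained when it is finite.

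Conversely, if $L(\theta)=\infty$ for some $\theta$, then this LDP fails for $p=n^{-1/2}$.
\end{The}

The case $A=1$ reads as follows.

\begin{Cor}
Let $\Xi$ be the adjacency matrix of $G(n,p)$ with $1\ll np\ll n$. Then $\mu_{\Xi/\sqrt{np}}$ satisfies the LDP with speed $n^2p$ and good rate function $I_L$, where $h_L(u)=u\log u-u+1$.
\end{Cor}

For Gaussian tails, the QVE has to be replaced by a matrix Dyson equation. Let $H,S$ be real symmetric $N\times N$ matrices, $S$ having nonnegative entries, and write $\|S\|_\infty=\max_i\sum_jS_{ij}$. For $z\in\HH$ and $v\in\overline\HH^N$ set
\[
\Phi_{S,H}(v)=\Big(\big[(H-z-\diag(Sv))^{-1}\big]_{ii}\Big)_{i\le N}.
\]
By \cite[Theorem 2.1]{HRS} and \cite[Proposition 2.1]{AEK2}, the equation $m=\Phi_{S,H}(m)$ has a unique solution in $\HH^N$. Moreover $\frac1N\sum_im_i(z)$ is the Stieltjes transform of a probability measure $\upsilon_{S,H}$, supported in $\{|x|\le\|H\|+2\|S\|_\infty^{1/2}\}$. For $H=0$ this is the measure given by a QVE, and for $S_{ij}\equiv1/N$ it is the free convolution $\mu_{\rm sc}\boxplus\mu_H$.

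The matrix $H$ will describe the large entries of $X$. An entry of value $x$ has cost
\[
\psi(x)=\alpha_+x^2\ \text{ if }x>0,\qquad\psi(x)=\alpha_-x^2\ \text{ if }x<0,\qquad\psi(0)=0 .
\]
A \emph{$k$-network} $(\sigma,H)$ is a finite or countable graph with degrees at most $k$, with a type $\sigma(v)\in[k]$ at each vertex and a weight $H_{uv}=H_{vu}$ on each edge. We require that $1/k\le|H_{uv}|\le k$ and $\psi(H_{uv})<\infty$ on edges, and put $H_{uv}=0$ elsewhere. Connected $k$-networks with a root $o$ form a compact metrizable space for the local topology (see \cite{AL}). For a finite network, $U(\sigma,H)$ denotes the law of the component of a uniformly chosen root. Let $\cN_k$ be the weak closure of the set of these laws. It is compact.

\begin{Def}[Pattern]\label{pattern}
A \emph{$k$-pattern} is a pair $(W,\rho)$, where $W\in[0,k]^{k\times k}$ is symmetric and $\rho\in\cN_k$. With $\pi_a=\rho(\sigma(o)=a)$, its \emph{energy} is
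\[
\cE(W,\rho)=\frac12\sum_{a,b}\pi_a\pi_b\,h_L(W_{ab})+\frac12\EE_\rho\sum_v\psi(H_{ov}).
\]
If $\rho=U(\sigma,H)$ for a network on $[N]$, its \emph{spectral measure} is $\upsilon(W,\rho)=\upsilon_{S,H}$, where $S_{ij}=W_{\sigma(i)\sigma(j)}/N$. This extends by continuity to all $k$-patterns (Lemma \ref{cont}).
\end{Def}

Padding $W$ with zeros turns a $k$-pattern into a $k'$-pattern for any $k'\ge k$. Define
\begin{align*}
J_0(\mu)&=\lim_{\veps\downarrow0}\inf\big\{\cE(W,\rho):\ \dist(\upsilon(W,\rho),\mu)<\veps\big\},\\
J_\infty(\mu)&=\lim_{\veps\downarrow0}\inf\big\{\cE(W,\rho):\ \dist(\upsilon(W,\rho),\mu)<\veps,\ \rho\text{ is carried by trees}\big\}.
\end{align*}
The infima are over all $k$ and all $k$-patterns, and $\dist$ is the metric for the weak topology fixed in Section \ref{notation}.

\begin{The}\label{gauss}
Assume that $A$ has regular tails. Then $\mu_X$ satisfies the LDP with speed $n^2p$ and good rate function
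\[
J_0\quad\text{if }\ \log n\ll np\ll n,\qquad\qquad J_\infty\quad\text{if }\ 1\ll np\ll\log n .
\]
\end{The}

The next proposition shows that the two regimes are really different.

\begin{Pro}\label{domain}
The functions $J_0$ and $J_\infty$ vanish only at $\mu_{\rm sc}$. If $\alpha_+$ and $\alpha_-$ are finite, then $J_0(\mu)<\infty$ if and only if $\mu$ is centered with finite second moment, and $J_\infty(\mu)<\infty$ if and only if $\mu$ is symmetric with finite second moment.
\end{Pro}

When $np\asymp\log n$, short cycles of large entries are neither free nor forbidden. For an open set $O\subset\cN_k$, let $\cG_n(O)$ be the set of graphs $\Gamma$ on $[n]$ which can be given types and weights so that $U(\sigma,H)\in O$. Write $|\Gamma|$ for the number of edges. The lower \emph{cycle cost} of $\rho\in\cN_k$ is
\begin{equation}\label{defc}
c^-(\rho)=\sup_{O\ni\rho}\ \liminf_{n\to\infty}\ \frac{-1}{n\log n}\log\sum_{\Gamma\in\cG_n(O)}n^{-|\Gamma|},
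\end{equation}
and $c^+(\rho)$ is defined in the same way with $\limsup$. These numbers are finite, and they vanish exactly when $\rho$ is carried by trees (Lemma \ref{cycles}). For $\kappa\in[0,\infty]$, with the convention $\infty\cdot0=0$, set
\[
J^\pm_\kappa(\mu)=\lim_{\veps\downarrow0}\inf\big\{\cE(W,\rho)+\kappa c^\pm(\rho):\ \dist(\upsilon(W,\rho),\mu)<\veps\big\}.
\]
Thus $J_0=J_0^\pm\le J_\kappa^-\le J_\kappa^+\le J_\infty^\pm=J_\infty$.

\begin{The}\label{window}
Assume that $A$ has regular tails and that $\log n/(np)\to\kappa\in(0,\infty)$. At speed $n^2p$, the measure $\mu_X$ satisfies the large deviation upper bound with rate $J_\kappa^-$ and the lower bound with rate $J_\kappa^+$.

Every increasing sequence of integers has a subsequence, independent of $p$ and $\kappa$, along which the two cycle costs coincide. Along it, $\mu_X$ satisfies the LDP with good rate function $J_\kappa^-=J_\kappa^+$, the cycle cost being computed along the subsequence.
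\end{The}

\begin{Rem}\label{rem}
(1) By continuity, finite networks suffice in the definition of $J_0$. Hence $J_0$ is the lower semicontinuous envelope of
\[
\mu\mapsto\inf\Big\{\frac1{2N^2}\sum_{i,j}h_L(NS_{ij})+\frac1{2N}\sum_{i,j}\psi(H_{ij}):\ N\ge1,\ H_{ii}\equiv0,\ \upsilon_{S,H}=\mu\Big\}.
\]
For standard Gaussian weights, $h_L(u)=\frac u2-\frac32u^{1/3}+1$ and $\psi(x)=x^2/2$.

(2) The upper bounds hold without regularity of the tails, but Theorem \ref{gauss} does not. In Section \ref{last} we give a symmetric sub-Gaussian law for which $\mu_X$ satisfies no LDP at speed $n^2p$ when $p=n^{-1/2}$.

(3) We do not know whether $c^-=c^+$ along the full sequence of integers. This is a counting problem which does not involve $p$, and depends on $A$ only through the admissible signs of the weights. Consequently, when $np\asymp\log n$ and $\min(\alpha_+,\alpha_-)<\infty$, we do not obtain an LDP along the full sequence. Theorem \ref{light} has no such restriction.
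\end{Rem}

\subsection{Related work}
For dense Gaussian matrices, the LDP for the empirical spectral measure is due to Ben Arous and Guionnet \cite{BAG}. To our knowledge it is open for other dense sub-Gaussian matrices; see \cite{BH} for a recent conjecture. Bordenave and Caputo \cite{BC1} treated dense matrices with tails heavier than Gaussian. We borrow from them the splitting of the entries by size, and the description of the large entries as a random network. For bounded mean degree, LDPs at speed $n$ are proved in \cite{BC2,BGM}. The largest eigenvalue of sparse sub-Gaussian matrices is studied in \cite{AB} for $np\gg\log n$.

The closest work is \cite{Aug}. From it we take the rate function $I_L$, the removal of rows of large norm, the exponential tilting, and the idea of comparing $\mu_X$ with the solution of an equation whose coefficients are the squared entries of $X$. The reduction to step kernels followed by a union bound goes back to Chatterjee and Varadhan \cite{CV}. Lemma \ref{ibp} is a variant of the expansion of Khorunzhy, Khoruzhenko and Pastur \cite{KKP}, applied to auxiliary random variables rather than to the entries. The quantity \eqref{defc} is closely related to the sofic dimension of Dykema, Kerr and Pichot \cite{DKP}.

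\subsection{Outline of the proof}
The condition $np\gg\log n$ is used in \cite{Aug} at two main places: in a Bennett-type inequality for the errors in Schur's formula, and in a union bound over $n!$ relabellings. We replace both steps by arguments whose union bounds have only $e^{O(n)}$ terms, which is harmless as soon as $np\to\infty$.

We write $X\approx H+Y$, where $H$ contains the large entries and $Y$ the small ones. In Section \ref{sdyson} we show that, at the exponential scale $n^2p$, the diagonal of the resolvent almost solves the Dyson equation with data $H$ and $(Y_{ij}^2)$. For this we delete a small random proportion of the entries of $Y$ and integrate by parts with respect to this choice. The error in the equation is then controlled by a linear form in the deleted entries, whose coefficients are independent of them.

In Section \ref{stypes} we sort the vertices into boundedly many types according to the values of the resolvent. This produces a pattern whose spectral measure is close to $\mu_X$, and we bound the exponential moments of its energy. Section \ref{spattern} studies spectral measures and cycle costs of patterns. The upper and lower bounds are proved in Section \ref{sbounds}, and the results above in Section \ref{last}.

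\subsection{Notation}\label{notation}
We write $d=np$, so that the speed is $nd$, and $\ell_n=\min\{1,d^{-1}\log(1/p)\}$. The operator and Hilbert--Schmidt norms of a matrix are $\|\cdot\|$ and $\|\cdot\|_2$. For $v\in\mathbb C^n$ we put $\|v\|_1=\frac1n\sum_i|v_i|$ and $\|v\|_\infty=\max_i|v_i|$. A subscript $e$ stands for a pair $\{i,j\}$ with $i\ne j$. For $T\subset[n]$, the matrix $B^T$ is obtained from $B$ by setting to zero the rows and columns in $T$; we never use transposes.

The weak topology is metrized by $\dist(\mu,\nu)=\sup_{1\le t\le2}|m_\mu(\mathrm it)-m_\nu(\mathrm it)|$. The resolvent identity gives, for symmetric $n\times n$ matrices,
\begin{equation}\label{pert}
\dist(\mu_B,\mu_{B'})\le\min\big\{n^{-1/2}\|B-B'\|_2,\ 2\operatorname{rank}(B-B')/n\big\}.
\end{equation}
For all $\eta\ge1$ and $\gamma>0$ there are a finite set $\cZ\subset\{\Im z\ge\eta\}$ and $\gamma'>0$ such that
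\begin{equation}\label{finiteZ}
\max_{z\in\cZ}|m_\mu(z)-m_\nu(z)|\le\gamma'\quad\Longrightarrow\quad\dist(\mu,\nu)\le\gamma .
\end{equation}
Indeed, otherwise Helly's theorem would give two sub-probability measures whose Stieltjes transforms agree on $\{\Im z\ge\eta\}$ but not on $\mathrm i[1,2]$. Finally, for $0<\theta<\min(\alpha_+,\alpha_-)$ we have $L(\theta)<\infty$, and Chernoff's inequality gives
\begin{equation}\label{tight}
\PP\big(\|X\|_2^2>tn\big)\le\exp\big(-nd\,(\theta t-L(\theta))/2\big).
\end{equation}

\section{An approximate Dyson equation}\label{sdyson}

In this section $H$ and $Y$ are real symmetric $n\times n$ matrices, $H$ is deterministic and $Y$ has zero diagonal. For $\Im z\ge1$ we set
\[
S=(Y_{ij}^2),\qquad G=(H+Y-z)^{-1},\qquad g=(G_{ii})_i,\qquad\err_z(H,Y)=\|g-\Phi_{S,H}(g)\|_1 .
\]
We call a random $Y$ \emph{$(K,\tau)$-sparse} if its entries above the diagonal are independent, with $|Y_{ij}|\le\tau$ and $\PP(Y_{ij}\ne0)\le Kp$. Our aim is the following estimate, in which $H$ is arbitrary.

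\begin{Pro}\label{key}
For all $C,M\ge1$ and $\veps\in(0,1)$ there is $\delta_0\in(0,1)$ with the following property. For every $K$ and all large $n$, uniformly in $H$, in $\Im z\ge1$ and in $(K,\tau)$-sparse $Y$ with $\tau^2\le\delta_0\ell_n$,
\[
\PP\big(\|S\|_\infty\le C,\ \err_z(H,Y)>\veps\big)\le e^{-Mnd}.
\]
\end{Pro}

\subsection{A concentration argument}
The only probabilistic input is a bound on linear forms. This is where $p\to0$ is essential.

\begin{Lem}\label{linear}
For all $M\ge1$ and $\gamma>0$ there is $\delta_0\in(0,1)$ such that, for every $K$ and all large $n$,
\[
\PP\big(|\Tr(YB)|>\gamma n\big)\le e^{-Mnd}
\]
for every complex matrix $B$ with $\|B\|\le1$ and every $(K,\tau)$-sparse $Y$ with $\tau^2\le\delta_0\ell_n$.
\end{Lem}

\begin{proof}
Put $v_e=|B_{ij}|+|B_{ji}|$ for $e=\{i,j\}$. Then $\sum_ev_e^2\le2n$, $\sum_ev_e\le n^{3/2}$ and $|\Tr(YB)|\le\sum_e\tau v_e\one_{Y_e\ne0}$. Let $s=4/\gamma$. The pairs with $v_e>s\tau$ contribute at most $\sum_ev_e^2/s\le\gamma n/2$ to this sum.

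Let $V$ be the contribution of the other pairs. Put $\lambda=2(M+1)/\gamma$ and take $\delta_0\le1/(4\lambda s)$. For these pairs, $\lambda d\tau v_e\le\lambda s\tau^2d\le\frac14\log(1/p)$. Since $e^x-1\le xe^x$,
\[
\log\EE e^{\lambda dV}\le Kp\cdot p^{-1/4}\lambda d\tau n^{3/2}\le K\lambda\,p^{1/4}\sqrt{\log(1/p)}\ nd=o(nd).
\]
Hence $\PP(V>\gamma n/2)\le e^{-(M+1)nd+o(nd)}$.
\end{proof}

Let $\chi=(\chi_e)$ be i.i.d.\ Bernoulli variables of parameter $\delta\in(0,1)$, independent of $Y$. For $e=\{i,j\}$, let $Y^{[e]}$ be the matrix which keeps only the entries $(i,j)$ and $(j,i)$ of $Y$. Define
\[
Y_\chi=\sum_e\chi_eY^{[e]},\qquad G_\chi=(H+Y-Y_\chi-z)^{-1},\qquad\Delta(B)=\Tr\big((Y+\diag(Sg))GB\big).
\]
The next lemma holds for each fixed $Y$.

\begin{Lem}\label{ibp}
Let $C\ge1\ge\tau$. If $\|S\|_\infty\le C$, $\max_{i,j}|Y_{ij}|\le\tau$ and $\|B\|\le1$, then
\[
|\Delta(B)|\le\delta^{-1}\EE_\chi|\Tr(Y_\chi G_\chi B)|+4C^{3/2}\sqrt\delta\,n+2C\tau n .
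\]
\end{Lem}

\begin{proof}
Let $G^{e,1}$ and $G^{e,0}$ be the values of $G_\chi$ when $\chi_e$ is set to $1$ and to $0$. All resolvents here have norm at most $1$, and $G^{e,1}-G^{e,0}=G^{e,1}Y^{[e]}G^{e,0}$. Therefore
\[
\EE_\chi\big[(\chi_e-\delta)\Tr(Y^{[e]}G_\chi B)\big]=\delta(1-\delta)\,\EE_\chi\Tr\big(Y^{[e]}G^{e,1}Y^{[e]}G^{e,0}B\big).
\]
One of $G^{e,1},G^{e,0}$ equals $G_\chi$, and the other is within $|Y_e|$ of it in operator norm. Replacing both by $G_\chi$ changes the last trace by at most $2|Y_e|^3$, and $\sum_e2|Y_e|^3\le C\tau n$. Next,
\[
\sum_e\Tr\big(Y^{[e]}G_\chi Y^{[e]}G_\chi B\big)=\sum_{i,j}S_{ij}(G_\chi)_{jj}(G_\chi B)_{ii}+\sum_{i,j}S_{ij}(G_\chi)_{ji}(G_\chi B)_{ji}.
\]
The second sum has modulus at most $\tau^2\|G_\chi\|_2\|G_\chi B\|_2\le\tau^2n$. Summing over $e$, we find that
\begin{equation}\label{stein}
\delta^{-1}\EE_\chi\Tr(Y_\chi G_\chi B)=\EE_\chi\Big[\Tr(YG_\chi B)+(1-\delta)\sum_{i,j}S_{ij}(G_\chi)_{jj}(G_\chi B)_{ii}\Big]
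\end{equation}
up to an error of modulus at most $2C\tau n$.

If we replace $1-\delta$ by $1$ and $G_\chi$ by $G$, the bracket becomes $\Delta(B)$. The first replacement costs at most $\delta Cn$. By the Cauchy--Schwarz inequality, the second costs at most $(\sqrt{Cn}+2C\sqrt n)\|G_\chi-G\|_2$. Finally, $\EE_\chi\|G_\chi-G\|_2\le\EE_\chi\|Y_\chi\|_2\le\sqrt{\delta Cn}$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Choose $\delta$ with $4C^{3/2}\sqrt\delta\le\veps/6$, and put $\gamma=\delta\veps/12$. Take $\delta_0$ small enough for Lemma \ref{linear} with $M+1$ and $\gamma$, and such that $2C\sqrt{\delta_0}\le\veps/6$.

Fix a deterministic $B$ with $\|B\|\le1$. Suppose that $\|S\|_\infty\le C$ and $|\Delta(B)|>\veps n/2$. By Lemma \ref{ibp}, $\EE_\chi|\Tr(Y_\chi G_\chi B)|>2\gamma n$. This trace has modulus at most $\sqrt Cn$, so its modulus exceeds $\gamma n$ with $\chi$-probability at least $\gamma/\sqrt C$. On the other hand, for fixed $\chi$ the matrix $Y_\chi$ is $(K,\tau)$-sparse and independent of $G_\chi B$. Fubini's theorem and Lemma \ref{linear} thus give
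\begin{equation}\label{oneB}
\PP\big(\|S\|_\infty\le C,\ |\Delta(B)|>\veps n/2\big)\le\sqrt C\,\gamma^{-1}e^{-(M+1)nd}.
\end{equation}

Let $\mathcal B$ be the set of matrices $D(H-z-D')^{-1}$, where $D,D'$ are diagonal, $|D_{ii}|\le1$, $|D'_{ii}|\le C$ and $\Im D'_{ii}\ge0$. Its elements have norm at most $1$. Discretizing $D$ and $D'$ gives an $\veps/(4C)$-net of $\mathcal B$ for the operator norm with at most $e^{cn}$ points, where $c=c(C,\veps)$. When $\|S\|_\infty\le C$, the map $\Delta$ is $2Cn$-Lipschitz for this norm. Since $d\to\infty$, a union bound in \eqref{oneB} yields
\[
\PP\Big(\|S\|_\infty\le C,\ \sup_{B\in\mathcal B}|\Delta(B)|>\veps n\Big)\le e^{-Mnd}.
\]
To conclude, let $F=(H-z-\diag(Sg))^{-1}$, so that $F-G=F(Y+\diag(Sg))G$. For a suitable diagonal unitary matrix $D$,
\[
n\err_z(H,Y)=\Tr(D(F-G))=\Delta(DF),
\]
and $DF\in\mathcal B$ when $\|S\|_\infty\le C$.
\end{proof}

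\subsection{Stability of the Dyson equation}
Far from the real axis, $\Phi_{S,H}$ is a contraction, uniformly in $H$.

\begin{Lem}\label{stab}
Let $S,S'$ be symmetric matrices with nonnegative entries. Assume that $C\ge1$, $\|S\|_\infty\le C$ and $\Im z\ge\sqrt{2C}$. Then, for all $v,v'\in\overline\HH^n$,
\[
\|v-v'\|_1\le2\Big(\|v-\Phi_{S,H}(v)\|_1+\|v'-\Phi_{S',H}(v')\|_1+\|(S-S')v'\|_1\Big).
\]
\end{Lem}

\begin{proof}
Let $F,F'$ be the resolvents defining $\Phi_{S,H}(v)$ and $\Phi_{S',H}(v')$. We have $(F-F')_{ii}=\sum_jF_{ij}(Sv-S'v')_jF'_{ji}$ and $\sum_i|F_{ij}F'_{ji}|\le(\Im z)^{-2}$. Since $S$ is symmetric, $\|S(v-v')\|_1\le C\|v-v'\|_1$. Hence
\[
\|\Phi_{S,H}(v)-\Phi_{S',H}(v')\|_1\le\frac{1}{2C}\|Sv-S'v'\|_1\le\frac12\|v-v'\|_1+\|(S-S')v'\|_1 ,
\]
and the triangle inequality ends the proof.
\end{proof}

\section{Complexity of the variance profile}\label{stypes}

We now show that $\mu_X$ is close to the spectral measure of a pattern with boundedly many types. Given a threshold $\tau>0$, define
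\[
Y_{ij}=X_{ij}\one\{|X_{ij}|\le\tau\},\qquad H_{ij}=X_{ij}\one\{|X_{ij}|>\tau,\ \psi(X_{ij})<\infty\}.
\]
For $\sigma:[n]\to[k]$ let $V_a=\sigma^{-1}(a)$. For $T\subset[n]$ put
\[
W^{T,\sigma}_{ab}=\frac n{\#V_a\,\#V_b}\sum_{i\in V_a,\,j\in V_b}(Y^T_{ij})^2,\qquad
\cE_{T,\sigma}=\frac1{2n^2}\sum_{i,j}h_L\big(W^{T,\sigma}_{\sigma(i)\sigma(j)}\big)+\frac1{2n}\sum_{i,j}\psi(H^T_{ij}),
\]
with $W^{T,\sigma}_{ab}=0$ if a class is empty. The pair $\mathsf P_{T,\sigma}=(W^{T,\sigma}\wedge k,\,U(\sigma,H^T))$ is a $k'$-pattern for some $k'\ge k$, which may depend on $H^T$. Since $h_L$ is nondecreasing on $[1,\infty)$, we have $\cE(\mathsf P_{T,\sigma})\le\cE_{T,\sigma}$.

\begin{Pro}\label{approx}
For all $M\ge1$ and $\gamma\in(0,1)$ there are constants $C,k,R_0,\delta_0>0$ such that the following holds for large $n$, whenever $R_0^2/d\le\tau^2\le\delta_0\ell_n$. With probability at least $1-e^{-Mnd}$, there exist $T\subset[n]$ and $\sigma:[n]\to[k]$ such that
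\[
\#T\le\gamma n,\qquad\max_i\sum_j(H^T_{ij})^2\le C,\qquad\dist\big(\mu_X,\upsilon(\mathsf P_{T,\sigma})\big)\le6\gamma .
\]
\end{Pro}

The types come from a deterministic lemma, which takes the place of a regularity lemma.

\begin{Lem}\label{types}
For all $C\ge1$ and $\gamma>0$ there are $k\ge1$, $\veps\in(0,1)$ and a finite set $\cZ\subset\{\Im z\ge1\}$ with the following property. If $S=((Y^T_{ij})^2)$ satisfies $\|S\|_\infty\le C$, and $\err_z(H^T,Y^T)\le\veps$ for all $z\in\cZ$, then there is $\sigma:[n]\to[k]$ such that $\dist(\mu_{H^T+Y^T},\upsilon(\mathsf P_{T,\sigma}))\le\gamma$.
\end{Lem}

\begin{proof}
Take $\cZ$ and $\gamma'\le1$ from \eqref{finiteZ} with $\eta=\sqrt{2C}$, and let $\veps=\gamma'/(8C)$. Let $g(z)$ be the diagonal of the resolvent of $H^T+Y^T$. The coordinates of $g(z)$ and $Sg(z)$ are bounded by $C$. So $[n]$ can be cut into at most $k_0=k_0(C,\gamma)$ classes, on each of which these coordinates vary by at most $\veps$, for every $z\in\cZ$. This defines $\sigma$. Fix an integer $k\ge k_0C^2/\veps$.

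Let $\Pi$ be the projection which averages a vector over each class, and let $\bar S=\Pi S\Pi$. Then $\bar S_{ij}=W^{T,\sigma}_{\sigma(i)\sigma(j)}/n$ and $\|\bar S\|_\infty\le C$. For $z\in\cZ$,
\[
\|(\bar S-S)g\|_\infty\le\|\Pi S(\Pi g-g)\|_\infty+\|\Pi Sg-Sg\|_\infty\le(C+1)\veps .
\]
Let $S'_{ij}=\bar S_{ij}\wedge(k/n)$. If $W^{T,\sigma}_{ab}>k$, then $\#V_a<Cn/k$, because $\|\bar S\|_\infty\le C$. Hence $S'$ and $\bar S$ differ in at most $k_0Cn/k$ rows, and $\|(\bar S-S')g\|_1\le k_0C^2/k\le\veps$.

Let $m=\Phi_{S',H^T}(m)$. Lemma \ref{stab} gives $\|m-g\|_1\le2(C+3)\veps\le\gamma'$ for $z\in\cZ$. Since $\upsilon(\mathsf P_{T,\sigma})=\upsilon_{S',H^T}$, the claim follows from \eqref{finiteZ}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
By \eqref{tight} there is $C\ge1$ such that $\|X\|_2^2\le\gamma Cn$ with probability at least $1-e^{-(M+1)nd}$. On this event, the set $T=\{i:\sum_jX_{ij}^2>C\}$ has at most $\gamma n$ elements. All rows of $H^T$ and $Y^T$ have squared norm at most $C$.

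Next let $\theta=(2M+3)/\gamma^2$. A tail of $A$ on which $\psi=\infty$ decays faster than any Gaussian tail. We can therefore choose $R_0$ such that $\EE[e^{\theta A^2};\,|A|>R_0,\ \psi(A)=\infty]\le1$. Chernoff's inequality gives
\[
\PP\big(\|X-H-Y\|_2^2>\gamma^2n\big)\le e^{-\theta\gamma^2nd/2+nd/2}=e^{-(M+1)nd}.
\]
Outside these two exceptional events, $\dist(\mu_X,\mu_{H^T+Y^T})\le5\gamma$ by \eqref{pert}.

Take $k,\veps,\cZ$ from Lemma \ref{types}, and $\delta_0$ from Proposition \ref{key} applied with $C$, $M+1$ and $\veps$. Fix a deterministic set $T'$, and condition on the positions and values of the entries with $|X_{ij}|>\tau$. Then $H^{T'}$ is deterministic and $Y^{T'}$ is $(2,\tau)$-sparse. A union bound over $T'$ and $z\in\cZ$ shows that the hypotheses of Lemma \ref{types} hold for the random set $T$, except with probability $2^n\#\cZ\,e^{-(M+1)nd}$. The proposition follows since $d\to\infty$.
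\end{proof}

It remains to estimate the probability that $\cE_{T,\sigma}$ is large. Fix $\gamma\in(0,1)$, put $R=\tau\sqrt d$, and let
\[
\beta(R)=\PP(|A|>R)+\EE\big[e^{(1-\gamma)\psi(A)};\ |A|>R,\ \psi(A)<\infty\big].
\]
By the definition of $\alpha_\pm$, we have $\beta(R)\to0$ as $R\to\infty$. Let $\Gamma(H^T)$ be the graph of nonzero entries of $H^T$.

\begin{Lem}\label{energy}
For all deterministic $T\subset[n]$ and $\sigma:[n]\to[k]$, and every graph $\Gamma$ on $[n]$,
\[
\EE\big[e^{(1-\gamma)nd\,\cE_{T,\sigma}};\ \Gamma(H^T)=\Gamma\big]\le(2/\gamma)^{k^2}\exp\Big(\frac d2+d\,\#T+\frac{\beta nd}2\Big)(3\beta p)^{|\Gamma|},\qquad\beta=\beta(R).
\]
\end{Lem}

\begin{proof}
For a pair $e$, let $w_e=e^{(1-\gamma)d\psi(H^T_e)}\one\{H_e^T\ne0\}$ if $e\in\Gamma$, and $w_e=\one\{H^T_e=0\}$ otherwise. Since $L\ge-1$, we have for every $\theta\in\RR$
\[
\EE\big[w_e\,e^{\theta d(Y^T_e)^2}\big]\le u_e\,e^{pL(\theta)},\qquad
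u_e=\begin{cases}\beta p\,e^p&\text{if }e\in\Gamma,\\ e^p&\text{if $e\notin\Gamma$ and $e$ meets }T,\\ e^{\beta p}&\text{otherwise.}\end{cases}
\]
Indeed, the expectation is at most $\beta p$, $1$ and $1+pL(\theta)+p\beta$ in the three cases. If $\beta=0$ and $\Gamma$ has an edge, the lemma is trivial, so we may assume that all $u_e$ are positive.

For $a\le b$, call \emph{block} $(a,b)$ the set of pairs whose two types are $a$ and $b$. Put $N_{ab}=\#V_a\#V_b$ if $a<b$, and $N_{aa}=(\#V_a)^2/2$. Then $pN_{ab}W^{T,\sigma}_{ab}$ is the sum of $d(Y_e^T)^2$ over the block, and
\[
nd\,\cE_{T,\sigma}=\sum_{a\le b}pN_{ab}\,h_L(W^{T,\sigma}_{ab})+\sum_ed\,\psi(H^T_e).
\]
Fix a block, and write $N=N_{ab}$ and $W=W^{T,\sigma}_{ab}$. The block contains $N-r$ pairs, where $r=0$ if $a<b$ and $r=\#V_a/2$ if $a=b$. Let $\nu$ be the measure with density $e^{-pr}\prod_e(w_e/u_e)$ with respect to $\PP$, the product being over the block. Using $L\ge-1$ again, we get
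\[
\int e^{\theta pNW}d\nu\le e^{pNL(\theta)}\qquad\text{for all }\theta\in\RR .
\]
In particular $\nu$ has mass at most $1$. As $L(\theta)\ge\theta$, Chernoff's inequality bounds both $\nu(W\ge u)$ for $u\ge1$ and $\nu(W\le u)$ for $u\le1$ by $e^{-pNh_L(u)}$. Hence $\nu(pNh_L(W)\ge s)\le2e^{-s}$ for $s>0$, and by integration
\[
\int e^{(1-\gamma)pNh_L(W)}d\nu\le2/\gamma .
\]
The blocks are independent. So the expectation in the statement is at most $(2/\gamma)^{k^2}e^{d/2}\prod_eu_e$, which gives the claim.
\end{proof}

\section{Spectral measure and cycle cost of a pattern}\label{spattern}

This section collects the properties of patterns needed for the large deviation bounds.

\begin{Lem}\label{cont}
The measure $\upsilon(W,\rho)$ is well defined. The maps $\upsilon$ and $\cE$ are continuous on the compact set of $k$-patterns. Moreover $\upsilon(W,\rho)$ is centered,
\begin{equation}\label{second}
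\int x^2\,d\upsilon(W,\rho)=\sum_{a,b}\pi_a\pi_bW_{ab}+\EE_\rho\sum_vH_{ov}^2 ,
\end{equation}
and $\upsilon(W,\rho)$ is symmetric if $\rho$ is carried by trees.
\end{Lem}

\begin{proof}
The continuity of $\cE$ is clear. Every $k$-network satisfies $\|H\|\le k^2$. Let $\Im z\ge2k^2$. For $x\in\overline\HH^k$, let $D_x$ be the diagonal operator with entries $(Wx)_{\sigma(v)}$, and set
\[
\Theta_a(x)=\EE_\rho\Big[\one_{\sigma(o)=a}\,\big[(H-z-D_x)^{-1}\big]_{oo}\Big],\qquad a\in[k].
\]
The map $\Theta$ sends $\overline\HH^k$ into itself. It is Lipschitz for the $\ell^1$ norm with constant $k/(\Im z)^2\le1/2$, so it has a unique fixed point $x(z)$. The expansion of the resolvent in powers of $H(z+D_x)^{-1}$ converges uniformly. Each of its terms depends continuously on $W$ and on a ball of finite radius around $o$. Thus $\Theta(x)$, and therefore $x(z)$, is continuous in $(W,\rho)$.

For a network on $[N]$, the vector $(\frac1N\sum_{\sigma(i)=a}m_i)_a$ is a fixed point of $\Theta$. So $\upsilon_{S,H}$ has Stieltjes transform $\sum_ax_a(z)$, which depends only on $(W,\rho)$. All these measures are supported in $\{|x|\le k^2+2\sqrt k\}$. Hence $\upsilon$ extends continuously to all $k$-patterns, with the same formula for its Stieltjes transform.

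For finite networks, the first two moments are obtained by expanding $m=\Phi_{S,H}(m)$ at $z=\infty$ and using $H_{ii}=0$. They pass to the limit. Finally, on a tree $H$ is conjugate to $-H$ by a diagonal matrix of signs. It follows that $x(-\bar z)=-\overline{x(z)}$, which means that $\upsilon(W,\rho)$ is symmetric.
\end{proof}

For an open set $O\subset\cN_k$, put
\[
Z_n(O)=\sum_{\Gamma\in\cG_n(O)}p^{|\Gamma|},\qquad Z'_n(O)=\sum_{\Gamma\in\cG_n(O)}n^{-|\Gamma|}.
\]

\begin{Lem}\label{cycles}
Let $\rho\in\cN_k$. Then $0\le c^-(\rho)\le c^+(\rho)\le k/2$, and the following hold.
\begin{enumerate}
\item If $\rho$ is carried by trees, then $c^+(\rho)=0$. Moreover $Z_n(O)\ge1$ for every open $O\ni\rho$ and all large $n$.
\item If $\rho$ is not carried by trees, then $c^-(\rho)>0$.
\item If $\log n/d\to\kappa\in[0,\infty]$, then
\[
\inf_{O\ni\rho}\limsup_{n\to\infty}\frac{\log Z_n(O)}{nd}\le-\kappa c^-(\rho),\qquad
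\inf_{O\ni\rho}\liminf_{n\to\infty}\frac{\log Z_n(O)}{nd}\ge-\kappa c^+(\rho).
\]
\end{enumerate}
\end{Lem}

\begin{proof}
Summing over all graphs gives $Z'_n(O)\le(1+1/n)^{n^2/2}\le e^{n/2}$. A nonempty open set $O$ contains the law of a finite network. Disjoint copies of this network, completed by boundedly many isolated vertices, show that $Z_n'(O)\ge n^{-kn/2}$ for large $n$. This proves the first assertion.

(1) A \emph{$q$-lift} of a network replaces each vertex by $q$ copies of the same type, and each edge by a perfect matching between the corresponding copies, with the same weight. If the ball of radius $r$ around a vertex is a tree, then all copies of this vertex in any lift have an isomorphic ball of radius $r$. So if finite networks converge to $\rho$, arbitrary lifts of them also converge to $\rho$.

Consequently there is a network, with $n_0$ vertices and $e_0$ edges say, all of whose lifts have their law in a fixed compact subset of $O$. Let $q=\lfloor n/n_0\rfloor$. For large $n$, each of its $q$-lifts, completed by fewer than $n_0$ isolated vertices, belongs to $\cG_n(O)$. There are $(q!)^{e_0}$ such graphs, each with $qe_0$ edges. As $q!\ge(q/3)^q$ and $qp\to\infty$,
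\[
Z'_n(O)\ge\Big(\frac q{3n}\Big)^{qe_0}=e^{-O(n)},\qquad Z_n(O)\ge\Big(\frac{qp}3\Big)^{qe_0}\ge1 .
\]

(2) For some $r$, the ball of radius $r$ around the root contains a cycle with positive $\rho$-probability. This event is open and closed, and the degrees are bounded. Hence there are $O\ni\rho$, $\delta>0$ and $l\ge3$ such that every $\Gamma\in\cG_n(O)$ contains $s=\lceil\delta n\rceil$ disjoint cycles of length at most $l$. There are at most $n^j$ cycles of length $j$ on $[n]$. Summing first over the $s$ cycles and then over the other edges, we get $Z'_n(O)\le l^se^{n/2}/s!$. Thus $c^-(\rho)\ge\delta$.

(3) For large $n$ we have $Z_n'(O)\le Z_n(O)\le d^{kn}Z'_n(O)$, and $kn\log d=o(nd)$. The first inequality in (3) follows from \eqref{defc} if $c^-(\rho)>0$, and from $Z_n'(O)\le e^{n/2}$ if $c^-(\rho)=0$. The second follows from the definition of $c^+$ if $\kappa<\infty$. If $\kappa=\infty$, it follows from (1) when $\rho$ is carried by trees, and it is trivial otherwise by (2).
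\end{proof}

\section{Large deviation bounds}\label{sbounds}

For $\mu\in\mathcal P(\RR)$, define
\[
\overline P(\mu)=\lim_{\veps\downarrow0}\limsup_{n\to\infty}\frac1{nd}\log\PP\big(\dist(\mu_X,\mu)<\veps\big),
\]
and define $\underline P(\mu)$ in the same way with $\liminf$. We prove the following two bounds.

\begin{Pro}\label{upper}
For every $\mu$ we have $\overline P(\mu)\le-J_0(\mu)$. If $\log n/d\to\kappa\in(0,\infty]$, then $\overline P(\mu)\le-J^-_\kappa(\mu)$.
\end{Pro}

\begin{Pro}\label{lower}
Assume that $A$ has regular tails. For every $\mu$ we have $\underline P(\mu)\ge-J_\infty(\mu)$. If $\log n/d\to\kappa\in[0,\infty)$, then $\underline P(\mu)\ge-J^+_\kappa(\mu)$.
\end{Pro}

\subsection{The upper bound}
\begin{proof}[Proof of Proposition \ref{upper}]
\emph{First assertion.} Let $0<t<J_0(\mu)$. Choose $\veps\in(0,1)$ such that every pattern whose spectral measure is at distance less than $2\veps$ from $\mu$ has energy larger than $t$. Apply Proposition \ref{approx} with $M=t+1$ and some $\gamma\le\veps/7$. Take $\tau=R/\sqrt d$, where $R\ge R_0$ is a constant such that $\beta(R)\le\gamma$. This threshold is admissible for large $n$, because $d\to\infty$ and $p\to0$.

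If $\dist(\mu_X,\mu)<\veps$ and the event of Proposition \ref{approx} occurs, then $\cE_{T,\sigma}>t$ for some $(T,\sigma)$ with $\#T\le\gamma n$. There are at most $(2k)^n=e^{o(nd)}$ such pairs. Summing over all graphs gives $\sum_\Gamma(3\beta p)^{|\Gamma|}\le e^{3\beta nd/2}$. Lemma \ref{energy} and Markov's inequality therefore yield
\begin{equation}\label{ub}
\PP\big(\dist(\mu_X,\mu)<\veps\big)\le e^{-Mnd}+\exp\big(-nd\,[(1-\gamma)t-3\gamma-o(1)]\big).
\end{equation}
We conclude by letting $\gamma\downarrow0$ and then $t\uparrow J_0(\mu)$.

\emph{Second assertion.} Let $0<t<J^-_\kappa(\mu)$. Choose $\veps\in(0,1)$ such that $\cE(W,\rho)+\kappa c^-(\rho)>t$ whenever $\dist(\upsilon(W,\rho),\mu)<2\veps$, and take $M$ and $\gamma$ as before. Now $\ell_n\to\min(1,\kappa)>0$, so we may use a small \emph{constant} threshold $\tau$ in Proposition \ref{approx}. Then $\beta(\tau\sqrt d)\to0$. On the event of that proposition, $H^T$ has degrees at most $C/\tau^2$ and weights of modulus between $\tau$ and $\sqrt C$. Hence $\mathsf P_{T,\sigma}$ is a $k'$-pattern for a constant $k'$.

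For $\rho\in\cN_{k'}$ put $r_\rho=\min\{\kappa c^-(\rho),t\}$. By Lemmas \ref{cont} and \ref{cycles}(3), $\rho$ has an open neighbourhood $O_\rho$ with the following two properties. First, $Z_n(O_\rho)\le e^{-nd(r_\rho-\gamma)}$ for large $n$. Second, for all $W$ and all $\rho'\in O_\rho$,
\[
\dist\big(\upsilon(W,\rho'),\upsilon(W,\rho)\big)\le\gamma,\qquad|\cE(W,\rho')-\cE(W,\rho)|\le\gamma .
\]
Finitely many of the sets $O_\rho$ cover $\cN_{k'}$.

Suppose that $\dist(\mu_X,\mu)<\veps$, that $(T,\sigma)$ is given by Proposition \ref{approx}, and that $U(\sigma,H^T)\in O_\rho$. Then $\Gamma(H^T)\in\cG_n(O_\rho)$, and $\upsilon(W^{T,\sigma}\wedge k,\rho)$ is at distance less than $\veps+7\gamma\le2\veps$ from $\mu$. It follows that $\cE_{T,\sigma}\ge t-r_\rho-\gamma$. By Lemma \ref{energy}, for fixed $T$, $\sigma$ and $\rho$ this has probability at most
\[
e^{-nd[(1-\gamma)(t-r_\rho-\gamma)-\gamma-o(1)]}\,Z_n(O_\rho)\le e^{-nd[(1-\gamma)t-3\gamma-o(1)]}.
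\]
A union bound gives \eqref{ub} again, and we conclude in the same way.
\end{proof}

\subsection{The lower bound}
Proposition \ref{lower} follows at once from parts (1) and (3) of Lemma \ref{cycles} and the next lemma.

\begin{Lem}
Assume that $A$ has regular tails. For every $k$-pattern $(W,\rho)$ and every $\veps\in(0,1)$, there is an open neighbourhood $O$ of $\rho$ such that, for large $n$,
\[
\PP\big(\dist(\mu_X,\upsilon(W,\rho))<\veps\big)\ge e^{-nd(\cE(W,\rho)+\veps)}\,Z_n(O).
\]
\end{Lem}

\begin{proof}
By continuity we may assume that all entries of $W$ are positive. Let $\gamma=\veps/4$. Choose $O$ such that $\dist(\upsilon(W,\rho'),\upsilon(W,\rho))\le\gamma$ and $\cE(W,\rho')\le\cE(W,\rho)+\gamma$ for all $\rho'\in O$.

\emph{The change of measure.} Put $L_R(\theta)=\EE[e^{\theta A^2};|A|\le R]-1$, and let $h_R\ge h_L$ be its Legendre transform. Fix $u>0$. For large $R$, the function $\theta u-L_R(\theta)$ tends to $-\infty$ as $\theta\to\pm\infty$. So the sets $\{\theta:\theta u-L_R(\theta)\ge h_L(u)+\gamma\}$ are compact. They decrease with $R$ and have empty intersection, because $L_R\uparrow L$, so they are eventually empty. We can therefore fix $R$ and real numbers $\theta_{ab}=\theta_{ba}$ such that
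\[
L_R'(\theta_{ab})=W_{ab},\qquad\theta_{ab}W_{ab}-L_R(\theta_{ab})=h_R(W_{ab})\le h_L(W_{ab})+\gamma .
\]

Let $\Gamma\in\cG_n(O)$, and fix types $\sigma$ and weights $H$ on $\Gamma$ with $\rho':=U(\sigma,H)\in O$. All estimates below are uniform in $(\Gamma,\sigma,H)$. For $e=\{i,j\}$ write $\theta_e=\theta_{\sigma(i)\sigma(j)}$, $W_e=W_{\sigma(i)\sigma(j)}$ and $\zeta_e=\xi_eA_e$. Define a product measure $\QQ$ as follows.
\begin{itemize}
\item For $e\in\Gamma$, condition $\zeta_e$ on the event $|X_e-H_e|\le\gamma/k$.
\item For $e\notin\Gamma$, multiply the law of $\zeta_e$ by the density $e^{\theta_e\zeta_e^2}\one_{|\zeta_e|\le R}/(1+pL_R(\theta_e))$.
\end{itemize}
Since the tails are regular, the conditioning event has probability at least $p\,e^{-d(\psi(H_e)+o(1))}$. For large $n$, $\QQ$-almost surely, $\Gamma$ is exactly the set of pairs with $|\zeta_e|>R$. For $e\notin\Gamma$ we have
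\begin{equation}\label{moments}
\QQ(\zeta_e\ne0)=O(p),\qquad\EE_\QQ\zeta_e^2=pW_e+O(p^2),\qquad\EE_\QQ\zeta_e^4=O(p).
\end{equation}

\emph{The cost.} The sum $\sum_{e\notin\Gamma}[\theta_e\zeta_e^2-\log(1+pL_R(\theta_e))]$ has $\QQ$-mean $p\sum_{e\notin\Gamma}h_R(W_e)+O(n^2p^2)$ and variance $O(nd)$. Hence, with $\QQ$-probability $1-o(1)$,
\begin{equation}\label{density}
\log\frac{d\QQ}{d\PP}\le|\Gamma|\log\frac1p+nd\,\big(\cE(W,\rho')+\gamma\big).
\end{equation}

\emph{The spectrum under $\QQ$.} Let $Y$ be the part of $X$ outside $\Gamma$. It is $(K,R/\sqrt d)$-sparse for some constant $K$, and $\|X-H-Y\|_2^2\le\gamma^2n$. Put $S=(Y_{ij}^2)$ and $\bar S=(W_{\sigma(i)\sigma(j)}/n)$, so that $\|\bar S\|_\infty\le k$. Each row of $\Gamma$ has at most $k$ edges. So \eqref{moments} shows that, for deterministic $v$ with $\|v\|_\infty\le1$,
\[
\EE_\QQ\|(S-\bar S)v\|_1=O(d^{-1/2}+p)=o(1).
\]
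Let $T=\{i:\sum_jS_{ij}>k+1\}$, and let $w=(S-\bar S)\one$. Since $w_i>1$ on $T$, we have $\#T/n\le\|w\|_1$ and $\|(S-S^T)v\|_1\le2(k+1)\|w\|_1$. Thus $\#T/n$ and $\|(S^T-\bar S)v\|_1$ tend to $0$ in $\QQ$-probability.

Fix $z$ with $\Im z\ge\sqrt{2(k+1)}$. Proposition \ref{key} with $C=k+1$, together with a union bound over the $2^n$ values of $T$, shows that $\err_z(H,Y^T)\to0$ in $\QQ$-probability. Let $\bar m=\Phi_{\bar S,H}(\bar m)$, which is deterministic, and let $g$ be the diagonal of the resolvent of $H+Y^T$. By Lemma \ref{stab},
\[
\|g-\bar m\|_1\le2\big(\err_z(H,Y^T)+\|(S^T-\bar S)\bar m\|_1\big)\longrightarrow0
\]
in $\QQ$-probability. By \eqref{finiteZ} and \eqref{pert}, we obtain $\dist(\mu_X,\upsilon(W,\rho'))\le2\gamma$ with $\QQ$-probability $1-o(1)$.

\emph{Conclusion.} Together with \eqref{density}, this gives for large $n$
\[
\PP\big(\dist(\mu_X,\upsilon(W,\rho))<\veps,\ \{e:|\zeta_e|>R\}=\Gamma\big)\ge\tfrac12\,p^{|\Gamma|}e^{-nd(\cE(W,\rho)+2\gamma)}.
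\]
These events are disjoint for different $\Gamma$. Summing over $\Gamma\in\cG_n(O)$ ends the proof.
\end{proof}

\section{Proofs of Theorems \ref{light}, \ref{gauss}, \ref{window} and Proposition \ref{domain}}\label{last}

\subsection{Proof of Theorems \ref{gauss} and \ref{window}}
The functions $J_\kappa^\pm$ are lower semicontinuous by construction. For $0<\theta<\min(\alpha_+,\alpha_-)$ we have $h_L(u)\ge\theta u-L(\theta)$ and $\psi(x)\ge\theta x^2$. By \eqref{second},
\begin{equation}\label{coercive}
2\cE(W,\rho)\ge\theta\int x^2\,d\upsilon(W,\rho)-L(\theta).
\end{equation}
Hence the level sets of $J_\kappa^\pm$ have bounded second moments and are compact.

Proposition \ref{lower} gives the lower bound for open sets, and Proposition \ref{upper} gives the upper bound for compact sets. The sequence $\mu_X$ is exponentially tight by \eqref{tight}, so the upper bound extends to closed sets \cite[Lemma 1.2.18]{DZ}. This proves Theorem \ref{gauss} and the first part of Theorem \ref{window}.

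For the second part, fix a countable base of open sets in each $\cN_k$. By monotonicity, the supremum in \eqref{defc} can be restricted to this base. A diagonal extraction gives a subsequence along which $-\log Z'_n(O)/(n\log n)$ converges in $[0,\infty]$ for every $k$ and every $O$ in the base. Along it $c^-=c^+$, and all our arguments apply unchanged along a subsequence. \qed

\subsection{Proof of Theorem \ref{light}}
If $\alpha_+=\alpha_-=\infty$, the tails are regular and networks have no edges. Thus $J_0=J_\infty$. The first assertions of Propositions \ref{upper} and \ref{lower} hold for every $p$, so we obtain as above the LDP with good rate function $J_0$ throughout $1\ll np\ll n$.

It remains to identify $J_0$. A pattern is now the same thing as a step kernel $W$ with steps of lengths $\pi_a$, and the fixed point equation of Lemma \ref{cont} is the QVE of this kernel. So the pattern has spectral measure $\upsilon_W$ and energy $\cE(W)=\frac12\int h_L(W)$. We use two known facts about the cut norm $\|W\|_\Box=\sup_{E,F}|\int_{E\times F}W|$.
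\begin{itemize}
\item[(a)] The map $W\mapsto\upsilon_W$ is continuous on $\mathcal W$ for the cut norm. It is invariant under relabelling by measure-preserving bijections of $[0,1]$ \cite[Section 5]{Aug}.
\item[(b)] Every uniformly integrable sequence in $\mathcal W$ has a subsequence which converges in cut norm after relabelling \cite[Theorem C.7]{BCCZ}.
\end{itemize}
The dyadic averages of a kernel $W\in\mathcal W$ converge to $W$ in $L^1$, and their energy is at most $\cE(W)$ by Jensen's inequality. Together with (a), this gives $J_0\le I_L$.

Now let $J_0(\mu)<\infty$, and take step kernels $W_j$ with $\upsilon_{W_j}\to\mu$ and $\cE(W_j)\to J_0(\mu)$. Since $L$ is finite everywhere, $h_L(u)/u\to\infty$ as $u\to\infty$, so $(W_j)$ is uniformly integrable. By (b) we may assume that $W_j\to W$ in cut norm. By uniform integrability, the convergence also holds weakly in $L^1$. The functional $\cE$ is convex, and lower semicontinuous in $L^1$ by Fatou's lemma, so it is weakly lower semicontinuous. Hence $\cE(W)\le J_0(\mu)$, while $\upsilon_W=\mu$ by (a). This shows that $I_L=J_0$ and that the infimum is attained.

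For the converse, assume that $L(\theta)=\infty$ for some $\theta>0$. Then there is a sign $s$ such that $\PP(t\le sA<t+1)\ge e^{-3\theta t^2}$ for infinitely many integers $t$. For these $t$ take $n=3\lfloor t^4/3\rfloor$ and $p=n^{-1/2}$, so that $d\sim t^2$. Consider the event that the graph consists of $n/3$ prescribed disjoint triangles, with $t\le sA_e<t+1$ on all their edges. Its probability is at least
\[
(1-p)^{n^2/2}\big(p\,e^{-3\theta t^2}\big)^n=e^{-(1/2+3\theta+o(1))nd}.
\]
On this event $\mu_X$ converges to $\mu_\triangle=\frac13\delta_{2s}+\frac23\delta_{-s}$. Therefore
\begin{equation}\label{triangle}
\overline P(\mu_\triangle)>-\infty .
\end{equation}
But $I_L$ is infinite outside the closed set of symmetric measures, which does not contain $\mu_\triangle$. So the upper bound with rate $I_L$ fails. \qed

\subsection{Proof of Proposition \ref{domain}}
The pattern with one type, $W=1$ and no edges has energy $0$ and spectral measure $\mu_{\rm sc}$. Hence $J_0(\mu_{\rm sc})=J_\infty(\mu_{\rm sc})=0$.

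Suppose that $J_0(\mu)=0$. By Remark \ref{rem}(1), $\mu$ is a limit of measures $\upsilon_{S',H}$ whose energies tend to $0$. If $N$ denotes the size of the matrices, then $\|H\|_2^2/N\to0$. Also $\frac1N\sum_{i,j}|S'_{ij}-1/N|\to0$, because $h_L$ is convex and vanishes only at $1$. Apply Lemma \ref{stab} with $S_{ij}=1/N$, $v=m_{\mu_{\rm sc}}(z)\one$ and $v'=\Phi_{S',H}(v')$. Since $v=\Phi_{S,0}(v)$, we have $\|v-\Phi_{S,H}(v)\|_1\le\|H\|_2/\sqrt N$. Hence $\|v-v'\|_1\to0$ for $\Im z\ge\sqrt2$, and $\mu=\mu_{\rm sc}$. The same conclusion holds for $J_\infty\ge J_0$.

If $J_0(\mu)<\infty$, then by \eqref{coercive} and Lemma \ref{cont}, $\mu$ is a weak limit of centered measures with bounded second moments. So it is centered with finite second moment. If $J_\infty(\mu)<\infty$, the approximating measures can be taken symmetric, and so $\mu$ is symmetric.

Conversely, let $\alpha=\max(\alpha_+,\alpha_-)<\infty$, and let $\mu$ be centered with finite second moment. Let $x_1,\dots,x_N$ be the averages of its quantile function over $N$ equal intervals. They sum to zero, their mean square is at most $\int x^2d\mu$, and their empirical measure tends to $\mu$. By Horn's theorem \cite{Horn}, real numbers with zero sum are the eigenvalues of a real symmetric matrix $H$ with zero diagonal. The pattern formed by $H$ and $W=0$ has spectral measure $\mu_H$ and energy at most $\frac12+\frac\alpha2\int x^2d\mu$. Thus $J_0(\mu)<\infty$. If $\mu$ is symmetric and $N$ is even, we can take for $H$ a direct sum of blocks $\big(\begin{smallmatrix}0&x_i\\x_i&0\end{smallmatrix}\big)$. Its graph is a forest, so $J_\infty(\mu)<\infty$. \qed

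\subsection{A sub-Gaussian law without LDP}
We prove the claim of Remark \ref{rem}(2). Let $t_1=10$ and $t_{j+1}=\exp(t_j^3)$. Let $A$ be symmetric with $\PP(A=t_j)=e^{-t_j^2}$ for all $j$, the remaining mass being placed on two opposite points so that $\EE A^2=1$. Take $p=n^{-1/2}$. This law is sub-Gaussian and $L(1)=\infty$, so \eqref{triangle} holds.

Consider now $n=\lfloor t_{j+1}\rfloor$. The probability that some $|A_e|$ exceeds $t_j$ is at most $3n^2e^{-t_{j+1}^2}$, which is $e^{-\omega(nd)}$ since $nd=n^{3/2}$. Moreover $t_j^2\ll\log(1/p)\ll d$, so Proposition \ref{approx} applies with $\tau=t_j/\sqrt d$ for any $M$ and $\gamma$. When no $|A_e|$ exceeds $t_j$ we have $H=0$, and $\upsilon(\mathsf P_{T,\sigma})$ is symmetric. Hence $\underline P(\mu_\triangle)=-\infty$. An LDP at speed $nd$ would force $\underline P=\overline P$ \cite[Theorem 4.1.18]{DZ}, so there is none. \qed

\end{document}
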